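# Sharp rates for sequential propagation of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Jiang and Li approximate a McKean–Vlasov diffusion by particles that interact only with their predecessors. Under their monotonicity condition we bound the Wasserstein error for arbitrary step sizes. For ordinary empirical measures we obtain the rate of independent sampling in every moment. For bounded or Lipschitz drift interactions, we then improve the known entropy bound $k/n$, for $k$ particles of index at least $n$, to
$$Ck^2n^{-2}+k\,n^{-2c}\exp\big(C(\log n)^{2/3}\big),$$
for step sizes $c/(n+c-1)$ with $c>1/2$. Both terms are optimal, including the exponent $2/3$. In particular, a weak error of order $1/n$ holds for $c>1$ and can fail for uniform weights. We also correct and sharpen the uniform-in-time theorem of Du, Jiang and Li.

## 1. Introduction

### 1.1 The model

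Let $\alpha_1=1$ and $\alpha_n\in(0,1]$. Let $(X_0^n,W^n)$ be i.i.d. pairs, where $X_0^n\sim\mu_0$ takes values in $\mathbb R^d$ and is independent of the Brownian motion $W^n$. The sequential system of [2] is
$$dX^n_t=b(t,X^n_t,\mu^{n-1}_t)\,dt+\sigma(t,X^n_t,\mu^{n-1}_t)\,dW^n_t,\qquad \mu^n_t=(1-\alpha_n)\mu_t^{n-1}+\alpha_n\delta_{X^n_t},\tag{1}$$
for $n\ge2$, with $\mu^1_t=\delta_{X^1_t}$. We allow $X^1$ to be any continuous process determined by $(X_0^1,W^1)$. In [2] it is frozen at $X_0^1$, and in [9] it moves without interaction.

The limit equation is
$$dY_t=b(t,Y_t,\mu_t)\,dt+\sigma(t,Y_t,\mu_t)\,dW_t,\qquad \mu_t=\mathrm{Law}(Y_t).\tag{2}$$
Let $Y^n$ solve (2) with data $(X^n_0,W^n)$. Fix $T>0$ and $p\ge1$. We study two errors:
$$\mathcal E_n=\sup_{t\le T}\Big(\big\|\mathcal W_2^2(\mu^n_t,\mu_t)\big\|_p+\big\||X^n_t-Y^n_t|^2\big\|_p\Big),$$
$$\mathcal H(S)=H\big(\mathrm{Law}((X^j)_{j\in S})\,\big|\,\mathrm{Law}(Y)^{\otimes S}\big).$$
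Here $\|\cdot\|_p$ is the $L^p$ norm, $S\subset\{2,3,\dots\}$ is finite, and $H$ is relative entropy, taken between laws of paths on $[0,T]$.

Put $s_n=\alpha_1+\dots+\alpha_n$. Let $\underline\alpha$ and $\overline\alpha$ be the lower and upper limits of $(\alpha_n-\alpha_{n+1})/\alpha_n^2$. Our main example is the family of *harmonic steps*
$$\alpha_n=\frac{c}{n+c-1},\qquad c>0.$$
For these, $\underline\alpha=\overline\alpha=1/c$, $s_n=c\log n+O(1)$ and $\prod_{j=2}^n(1-\alpha_j)\asymp n^{-c}$. The choice $c=1$ gives uniform weights. The choice $c=2$ gives particle $i$ a weight proportional to $i$.

### 1.2 Previous results

**Wasserstein bounds.** Du, Jiang and Li [2, Theorem 2.1] assume condition (3) below, decreasing steps, and a moment of order greater than $2p+(p-1)d$. They estimate
$$\sup_{t\le T}\mathbb E\big[\mathcal W_2^{2p}(\mu^n_t,\mu_t)+\mathcal W_2^{2p}(\mathrm{Law}(X^n_t),\mu_t)\big],$$
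which is at most $\mathcal E_n^p$. With $\gamma=p/(2+(1-1/p)d)$, their bound is $C\alpha_n^\gamma$ if $\overline\alpha<\min(1/\gamma,2)$. Otherwise it is $C\prod_{i\le n}(1-\delta\alpha_i)$, for $\delta<\min(1,\gamma\underline\alpha,2\gamma)$.

Their Lemma 3.3 uses convexity of $x^{p/2}$, so the proof requires $p\ge2$. For $p=1$ and $d\ge5$ the stated bound is false, by Theorem 4(a) below. For $p\ge2$ and uniform weights, their rate for $\|\mathcal W_2^2\|_p$ is at best $n^{-\min(2/(d+4),\,1/p)}$.

**Entropy bounds.** Wang and Zhao [9] consider bounded measurable pairwise drifts and constant nondegenerate noise. For uniform weights they prove that the entropy of particle $j$, given all its predecessors, is $O(1/j)$. This gives $\mathcal H(S)\le C\sum_{j\in S}1/j$, hence $Ck/n$ for a tail block of size $k$ and a one-particle total variation error $O(n^{-1/2})$. They also obtain negative Sobolev estimates and, in [10], a central limit theorem.

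For the classical exchangeable system the optimal entropy rate is $(k/n)^2$. This is due to Lacker [7], and to Arnese and Lacker [1] for nonlinear interactions. Lacker, Yeung and Zhou [8] treat general interaction matrices. Their maximal and setwise estimates require the largest matrix entry to be small, whereas it equals $1$ in (1).

### 1.3 New results

A *rate function* is a nondecreasing concave function $\phi:(0,\infty)\to(0,\infty)$. Define
$$\rho_n(\lambda,\phi)=\max_{i\le n}\phi(\alpha_i)e^{-\lambda(s_n-s_i)},\qquad \rho_n(\lambda)=\max_{i\le n}\alpha_i e^{-\lambda(s_n-s_i)}.$$
Let $\hat\mu^k_t$ be the ordinary empirical measure of $k$ independent samples from $\mu_t$.

**Assumption A.** The coefficients satisfy Assumption 1 of [2]:
$$\begin{gathered}2\langle x-x',b(t,x,\nu)-b(t,x',\nu')\rangle+(2p-1)\|\sigma(t,x,\nu)-\sigma(t,x',\nu')\|^2\le L\big(|x-x'|^2+\mathcal W_2^2(\nu,\nu')\big),\\ |b(t,0,\nu)|^2+\|\sigma(t,0,\nu)\|^2\le L\big(1+\mathcal W_2^2(\nu,\delta_0)\big).\end{gathered}\tag{3}$$
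They are bounded on bounded sets. As in [2], the equations are taken to be strongly well posed, with $(\mu_t)$ bounded in $\mathcal P_2$. Finally, $\mu_0\in\mathcal P_{2p}$ and $\sup_t\|X^1_t\|_{2p}<\infty$.

**Theorem 1.** Assume A. Let $\phi$ be a rate function such that $\sup_{t\le T}\|\mathcal W_2^2(\hat\mu_t^k,\mu_t)\|_p\le\phi(1/k)$ for all $k$. Then there is $C$, independent of the steps, such that
$$\mathcal E_n\le e^{C/\eta}\rho_n(1-\eta,\phi)\qquad\text{for all }n\ge1,\ \eta\in(0,1).$$

Put $\kappa=\min(1/2,2/d)$. On $(0,1]$ let $\phi_d(x)=x^\kappa$ if $d\ne4$, and $\phi_4(x)=x^{1/2}\log(e^2/x)$. Extended by a constant beyond $1$, these are rate functions.

**Corollary 2.** Assume A. If $p\le2$, assume also that $\sup_t\mathbb E|Y_t|^r<\infty$ for some $r>4$. Let the steps be decreasing.

- (a) If $\overline\alpha<1/\kappa$, then $\mathcal E_n\le C\phi_d(\alpha_n)$. This covers harmonic steps with $c>\kappa$.
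- (b) If $0<\lambda<\min(1,\kappa\underline\alpha)$, then $\mathcal E_n\le Ce^{-\lambda s_n}$.
- (c) For harmonic steps with $c\le\kappa$, we have $\mathcal E_n\le Cn^{-c}e^{C\sqrt{\log n}}$.
- (d) For $\alpha_n=1/n$ and each $t$, we have $\mathcal W_2(\mu^n_t,\mu_t)\to0$ almost surely.

For $p\ge2$ we have $\gamma/p\le 2/(d+4)<\kappa$. Thus (a) and (b) improve the exponent in all three cases of [2, Theorem 2.1], in every dimension. For $p>2$ we need only $\mu_0\in\mathcal P_{2p}$, which is necessary for $\mathcal E_n<\infty$. Part (d) settles the case left open in [2, Remark 2.3].

With more structure, the laws of the particles converge much faster than the empirical measure.

**Assumption B.** The matrix $\sigma=\sigma(t,x)$, possibly degenerate, does not depend on the measure, and
$$b(t,x,\nu)=b_0(t,x)+\sigma(t,x)F\Big(t,x,\int K(t,x,y)\,\nu(dy)\Big).$$
All functions are Borel and $K$ takes values in $\mathbb R^\ell$. The derivative $\partial_zF(t,x,z)$ exists, is bounded by $L$, and is $L$-Lipschitz in $z$. One of the following holds.

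- **(B1)** $|K|\le L$ and $F(\cdot,\cdot,0)$ is bounded. The equation $dX=b_0\,dt+\sigma\,dW$, $X_0\sim\mu_0$, has a weak solution, and the law of $(X,W)$ is unique.
- **(B2)** $\sigma$ is constant, $b_0,F,K$ are continuous, and $K$ is $L$-Lipschitz in $y$. Moreover $\langle x-x',b(t,x,\nu)-b(t,x',\nu)\rangle\le L|x-x'|^2$, and $\mathbb Ee^{\varepsilon|Y_0|^2}+\sup_t\mathbb Ee^{\varepsilon|X^1_t|^2}<\infty$ for some $\varepsilon>0$.

Under (B1), $Y$ is a weak solution of (2), and each $X^n$ is a weak solution conditionally on its predecessors. Case (B1) contains the coefficients of [9]. Case (B2) contains the Curie–Weiss example of [2].

**Theorem 3.** Assume B and fix $\lambda\in[1,2)$. There is $C$, independent of the steps and of $S$, such that
$$\mathcal H(S)\le C\Big(\sum_{j\in S}\rho_j(\lambda)\Big)^2+\sum_{j\in S}\inf_{0<\eta<1}e^{C/\eta^2}\rho_j(1-\eta)^2.\tag{4}$$
Under (B1), $C$ depends only on $L,T,\ell,\lambda$.

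In particular, for harmonic steps with $c>1/2$ and any set $S$ of $k$ indices, all at least $n\ge2$,
$$\mathcal H(S)\le C\frac{k^2}{n^2}+\frac{k}{n^{2c}}\exp\big(C(\log n)^{2/3}\big),\tag{5}$$
where $C$ now also depends on $c$. If $c>1$, this gives $\mathcal H(S)\le Ck^2/n^2$.

By Pinsker's inequality, the total variation error of the path $X^n$ is $n^{-1+o(1)}$ for $c=1$ and $O(1/n)$ for $c>1$. Under (B2) with deterministic initial data and $c>1$, Talagrand's inequality on Wiener space [4] and estimate (13) below also give $\mathcal W_2^2(\mathrm{Law}(X_t^n),\mu_t)\le Cn^{-2}$.

**Theorem 4 (optimality).** Take $T=1$, a frozen first particle, and harmonic steps with any $c>0$. The following hold for some $\varepsilon>0$ and all large $n$.

- (a) In each dimension there are three models satisfying A for every $p$, in which $\sup_t\mathbb E\mathcal W_2^2(\mu^n_t,\mu_t)$ is at least $\varepsilon n^{-2/d}$, $\varepsilon n^{-1/2}$ and $n^{-c}e^{\varepsilon\sqrt{\log n}}$, respectively.
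- (b) There is a model satisfying (B1) with $\mathcal H(S)\ge |S|^2/(12N^2)$ whenever $S\subset\{2,\dots,N\}$.
- (c) There are models $\mathcal M_R$, $R\ge3$, with analytic coefficients, satisfying (B1) with $d=\ell=1$ and $L=3$, such that for a suitable $R=R(n)$,
$$\mathcal H(S)\ge |S|\,n^{-2c}\exp\big(\varepsilon(\log n)^{2/3}\big)\qquad\text{for all }S\subset(n,2n].$$
For the fixed model $\mathcal M_3$ the same holds with exponent $1/2$ in place of $2/3$. Both statements remain true if $X^1=Y^1$.

So for harmonic steps, Corollary 2 is optimal up to constants (including the one in the exponential) and the logarithm at $d=4$. Bound (5) is optimal in the same sense over the class (B1). For uniform weights, the classical rate $(k/n)^2$ fails even in a fixed smooth model whose first particle has exactly the limit law.

Section 6 treats the infinite horizon.

## 2. A Gronwall lemma

We have $\mu^n_t=\sum_{i\le n}w_{n,i}\delta_{X^i_t}$, where $w_{n,i}=\alpha_i\prod_{j=i+1}^n(1-\alpha_j)$. Hence
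$$w_{n,i}\le\alpha_ie^{-(s_n-s_i)},\qquad \sum_{i\le m}w_{n,i}=\prod_{j=m+1}^n(1-\alpha_j)\le e^{-(s_n-s_m)}.\tag{6}$$
Call a positive sequence $v$ *$\lambda$-slow* if $v_ne^{\lambda s_n}$ is nondecreasing. The sequence $\rho_n(\lambda,\phi)$ is $\lambda$-slow.

If $\eta\in(0,1]$ and $v$ is $(1-\eta)$-slow, then
$$\sum_{i\le n}\alpha_ie^{-\eta(s_n-s_i)}\le \frac{e^\eta}\eta,\qquad \sum_{i=2}^nw_{n,i}v_{i-1}\le\frac e\eta\,v_n.\tag{7}$$
Indeed, the $i$th term of the first sum is at most $e^\eta\int_{s_{i-1}}^{s_i}e^{-\eta(s_n-u)}du$. The second bound follows from the first, from (6), and from $v_{i-1}\le e^{(1-\eta)(s_n-s_i+1)}v_n$.

**Lemma 5.** Let $q\in\{1,2\}$ and let $v$ be $(1-\eta)$-slow. Suppose that measurable functions $u_n\ge0$ on $[0,T]$ satisfy
$$u_n(t)\le v_n+A\sum_{i=2}^nw_{n,i}\|u_{i-1}\|_{L^q(0,t)},\qquad n\ge1.$$
Then $u_n(t)\le2\exp((eA/\eta)^qt)\,v_n$. If the source is a sum of two such sequences, with different values of $\eta$, then $u_n$ is at most the sum of the two corresponding bounds.

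*Proof.* Each $u_n$ is bounded, by induction. By (7), the function $U=\max_{n\le N}u_n/v_n$ satisfies $U(t)\le1+(eA/\eta)\|U\|_{L^q(0,t)}$. Apply Gronwall's lemma to $U^q$.

For two sources, let $u'$ and $u''$ solve the recursion with equality for each source separately. Then $u_n\le u_n'+u_n''$ by induction. ∎

## 3. Wasserstein estimates

### 3.1 Independent samples

**Lemma 6.** Let $D\ge0$ be a convex function of a probability measure, and let $U_i$ be i.i.d. Suppose that $\|D(k^{-1}\sum_{i\le k}\delta_{U_i})\|_p\le\phi(1/k)$ for all $k$, where $\phi$ is a rate function. Then
$$\Big\|D\Big(\sum_{i\le n} w_{n,i}\delta_{U_i}\Big)\Big\|_p\le\frac e\eta\,\rho_n(1-\eta,\phi).$$

*Proof.* We first write a weighted empirical measure as a mixture of unweighted ones, an idea also used in [6]. For a probability vector $v_1\ge\dots\ge v_N$, with $v_{N+1}=0$,
$$\sum_i v_i\delta_{U_i}=\sum_k k(v_k-v_{k+1})\cdot\frac1k\sum_{i\le k}\delta_{U_i}.$$
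The coefficients $k(v_k-v_{k+1})$ sum to one. Convexity of $D$ and concavity of $\phi$ therefore give
$$\Big\|D\Big(\sum_i v_i\delta_{U_i}\Big)\Big\|_p\le\phi(\max_iv_i).$$
By exchangeability this holds for any ordering of the weights.

Now split the indices into blocks $I_g=\{i\le n:g\le s_n-s_i<g+1\}$, $g=0,1,\dots$, and discard blocks of zero weight. Let $A_g=\max_{I_g}\alpha_i$. By (6), block $g$ has total weight $m_g\le e^{-g}$ and individual weights at most $e^{-g}A_g$. Since $m\mapsto m\phi(a/m)$ is nondecreasing, the norm in the statement is at most
$$\sum_gm_g\,\phi\Big(\frac{e^{-g}A_g}{m_g}\Big)\le\sum_ge^{-g}\phi(A_g)\le\rho_n(1-\eta,\phi)\sum_{g\ge0}e^{-g+(1-\eta)(g+1)}.$$
The last sum equals $e/(e^\eta-1)\le e/\eta$. ∎

The next lemma is the $L^p$ form of the Fournier–Guillin bound. We include the short proof.

**Lemma 7.** Let $r>4$ and $\int|x|^rd\pi\le M$. If $\hat\pi^k$ is the empirical measure of independent samples $U_1,\dots,U_k$ from $\pi$, then $\|\mathcal W_2^2(\hat\pi^k,\pi)\|_{r/2}\le C(d,r,M)\,\phi_d(1/k)$.

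*Proof.* Let $B_0=(-1,1]^d$ and $B_m=2^mB_0\setminus2^{m-1}B_0$. Let $\mathcal Q_l$ be the partition of $B_0$ into $2^{dl}$ equal cubes. Lemmas 5 and 6 of [5] give $\mathcal W_2^2(\nu,\pi)\le C_d\,N(\nu-\pi)$, where $N$ is the seminorm
$$N(\chi)=\sum_{m,l\ge0}4^{m-l}\sum_{Q\in\mathcal Q_l}|\chi(2^mQ\cap B_m)|.$$
Take $\chi=\hat\pi^k-\pi$. By Cauchy–Schwarz, the inner sum has expectation at most $2\pi(B_m)^{1/2}\min(1,2^{dl/2}k^{-1/2})$. Since $\pi(B_m)\le C2^{-rm}$,
$$\mathbb EN(\chi)\le C\sum_l4^{-l}\min(1,2^{dl/2}k^{-1/2})\le C\phi_d(1/k).$$

The $i$th increment of the Doob martingale of $N(\chi)$ is bounded in absolute value by $k^{-1}(N(\delta_{U_i})+\mathbb EN(\delta_{U_i}))$; this is Yurinskii's observation. Also $N(\delta_x)\le C(1+|x|^2)$. Burkholder's inequality gives $\|N(\chi)-\mathbb EN(\chi)\|_{r/2}\le Ck^{-1/2}\le C\phi_d(1/k)$. ∎

### 3.2 Proof of Theorem 1

*Stability.* Let $X,X'$ solve the equation with the same Brownian motion and adapted measure arguments $\nu_t,\nu_t'$. Put $\Delta=X-X'$ and $u(t)=\|\mathcal W_2^2(\nu_t,\nu'_t)\|_p$. By Itô's formula and (3), the drift of $|\Delta|^{2p}$ is at most
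$$pL|\Delta|^{2p-2}\big(|\Delta|^2+\mathcal W_2^2(\nu_t,\nu_t')\big).$$
Let $\tau$ be a localizing time, no later than the first time $|\Delta|$ exceeds a given level. Set $z(t)=\sup_{s\le t}\||\Delta_{s\wedge\tau}|^2\|_p$. Hölder's inequality gives
$$z(t)^p\le z(0)^p+pL\,z(t)^{p-1}\int_0^t(z+u)\,ds.$$
Divide by $z(t)^{p-1}$ and apply the lemmas of Gronwall and Fatou:
$$\||\Delta_t|^2\|_p\le C\Big(\||\Delta_0|^2\|_p+\int_0^tu(s)\,ds\Big).\tag{8}$$

*Moments of $Y$.* Set $\tau_0=0$. Let $V^j$ solve the equation with measure argument $\mu_t$, started from $0$ at time $\tau_j$. Let $\tau_{j+1}$ be the first time that $|V^j|=1$, or $\infty$ if this does not happen by time $T$.

The coefficients are bounded on the unit ball. Hence, on $\{\tau_j\le T\}$, the conditional expectation of $e^{-(\tau_{j+1}-\tau_j)}$ given the past is at most some constant $\theta<1$. It follows that $\mathbb P(\tau_j\le T)\le e^T\theta^j$. Now
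$$|Y_t|\le1+|Y_t-V_t^0|+\sum_{j\ge1}|V^{j-1}_t-V^j_t|\,1_{\{\tau_j\le t\}}.$$
By (8), applied conditionally at time $\tau_j$, the $j$th summand has $L^{2p}$ norm at most $C\theta^{j/(2p)}$. Also $\|Y_t-V_t^0\|_{2p}\le C\|Y_0\|_{2p}$. Thus $\sup_t\|Y_t\|_{2p}<\infty$.

*The recursion.* Put $u_n(t)=\|\mathcal W_2^2(\mu^n_t,\mu_t)\|_p$ and $v_n=\rho_n(1-\eta,\phi)$. We have
$$\mathcal W_2^2(\mu^n_t,\mu_t)\le2\sum_iw_{n,i}|X^i_t-Y^i_t|^2+2\mathcal W_2^2\Big(\sum_iw_{n,i}\delta_{Y^i_t},\mu_t\Big).\tag{9}$$
Take $L^p$ norms. For $i=1$ use the moment bounds and $w_{n,1}\le v_n/\phi(1)$. For $i\ge2$ use (8), and for the last term use Lemma 6. This gives
$$u_n(t)\le\frac C\eta v_n+C\sum_{i=2}^nw_{n,i}\int_0^tu_{i-1}(s)\,ds.$$
Lemma 5 with $q=1$ yields $u_n\le e^{C/\eta}v_n$. The bound on $X^n-Y^n$ follows from (8) and $v_{n-1}\le ev_n$. ∎

### 3.3 Proof of Corollary 2

By Lemma 7, Theorem 1 applies with $\phi=C\phi_d$.

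(a) The claim is immediate if $\lim\alpha_n>0$. Otherwise $\log(\alpha_n/\alpha_{n+1})\le(\overline\alpha+o(1))\alpha_{n+1}$. So for $\lambda\in(\kappa\overline\alpha,1)$, the sequence $\alpha_n^\kappa e^{\lambda s_n}$ is eventually increasing. For $i\le n$ we have $\phi_d(\alpha_i)\le\phi_d(\alpha_n)(\alpha_i/\alpha_n)^\kappa$. Hence $\rho_n(\lambda,\phi_d)\le C\phi_d(\alpha_n)$.

(b) Write $\lambda=a\kappa'$ with $0<a<\underline\alpha$ and $\kappa'<\kappa$. Eventually $\alpha_{n+1}\le\alpha_ne^{-a\alpha_n}$, so $\alpha_n\le Ce^{-as_n}$. Thus $\phi_d(\alpha_i)\le C\alpha_i^{\kappa'}\le Ce^{-\lambda s_i}$, and $\rho_n(\lambda,\phi_d)\le Ce^{-\lambda s_n}$.

(c) Here $\rho_n(1-\eta,\phi_d)\le Cn^{-c(1-\eta)}\log(en)$. For $n\ge3$ take $\eta=(\log n)^{-1/2}$.

(d) By (a), $\sum_n n^{-1}|X^n_t-Y^n_t|^2<\infty$ almost surely. By Kronecker's lemma the first term on the right of (9) tends to zero. The second tends to zero by the strong law of large numbers in $\mathcal P_2$. ∎

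## 4. Proof of Theorem 3

Given all its predecessors, particle $n$ has a drift error of order $n^{-1/2}$, in the case of uniform weights. We show that most of this error averages out when we condition only on the particles in $S$. The difficulty is that this conditioning also changes the law of the *earlier* particles. Step 3 controls that change.

### 4.1 Conditional laws

Let $\mathbf m=\mathrm{Law}(Y,W)$ on the space $\mathcal C$ of pairs of continuous paths. Write $(y,B)$ for the coordinates and $(\mathcal C_t)$ for the filtration. Let $H_t$ denote relative entropy on $\mathcal C_t$.

By a *flow* we mean either $(\mu_t)$ or a finite convex combination of Dirac masses moving along continuous paths. Put $\bar K_t(x)=\int K(t,x,\cdot)\,d\mu_t$. For a flow $\nu$, set
$$h^\nu_t(x)=\int K(t,x,\cdot)\,d(\nu_t-\mu_t),\qquad g^\nu_t(x)=F\big(t,x,\bar K_t(x)+h^\nu_t(x)\big)-F\big(t,x,\bar K_t(x)\big).$$
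With $A_t(x)=\partial_zF(t,x,\bar K_t(x))$, we have
$$|g^\nu|\le L|h^\nu|,\qquad |g^\nu-Ah^\nu|\le L|h^\nu|^2.\tag{10}$$
For each fixed flow, $g^\nu$ is bounded, under either (B1) or (B2). Let $Z^\nu$ be the stochastic exponential of $\int g_t^\nu(y_t)\cdot dB_t$, and put $\Phi(\nu)=Z^\nu_T\,\mathbf m$.

Suppose $(X,W)$ solves the equation with measure argument $\nu$. By Girsanov's theorem and uniqueness in law, $(X,W+\int g_t^\nu(X_t)dt)$ has law $\Phi(\nu)$.

Write $h^n,g^n,Z^n,\Phi_n$ for these objects when $\nu=\mu^n$. Define
$$\xi^1=X^1,\qquad \xi^n=\Big(X^n,\ W^n+\int_0^\cdot g^{n-1}_t(X^n_t)\,dt\Big)\quad(n\ge2).$$
Then
$$\mathrm{Law}(\xi^n\mid\xi^1,\dots,\xi^{n-1})=\Phi_{n-1}.\tag{11}$$

Call an $\mathbb R^\ell$-valued variable $U$ *$v$-sub-Gaussian* under $\pi$ if $\int e^{\theta\cdot U}d\pi\le e^{v|\theta|^2/2}$ for all $\theta$. In that case $\|U\|_q\le C_\ell\sqrt{qv}$ for $q\ge2$, and the variational formula for entropy gives
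$$\Big|\int U\,d\pi'\Big|^2\le2v\,H(\pi'|\pi)\quad\text{for every probability measure }\pi'.\tag{12}$$

**Lemma 8.** There is $\Gamma$ such that for all $t,x,n$, all flows $\nu$ and all $q\ge2$:

1. $K(t,x,y_t)$ minus its mean is $\Gamma$-sub-Gaussian under $\Phi(\nu)$;
2. $\|h^1_t(x)\|_q\le\Gamma\sqrt q$;
3. $\mathbb EH(\Phi_n|\mathbf m)\le\Gamma$.

*Proof.* Girsanov's formula gives $H(\Phi_n|\mathbf m)\le\frac{L^2}2\int_0^T\sup_x|h^n_t(x)|^2dt$. Under (B1), all three claims now follow from $|K|\le L$ and Hoeffding's lemma.

Assume (B2). For a fixed flow, the solution is a pathwise function $\Theta_t(X_0,W)$. The one-sided Lipschitz condition and Gronwall's lemma give
$$\Big|\Theta_t\Big(x,w+\int_0^\cdot v_s\,ds\Big)-\Theta_t(x',w)\Big|\le C\big(|x-x'|+\|v\|_{L^2(0,T)}\big),\tag{13}$$
with $C$ independent of the flow. Gaussian concentration on Wiener space proves claim 1 conditionally on $X_0$. The conditional mean is a Lipschitz function of $X_0$. It is therefore sub-Gaussian after centring, because $X_0$ has a Gaussian moment. Together these facts prove claim 1.

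Claim 2 follows from $|h^1_t(x)|\le L(|X^1_t|+\mathbb E|Y_t|)$. For claim 3, note that $\sup_x|h^n_t(x)|\le L\mathcal W_2(\mu^n_t,\mu_t)$ and that (B2) implies A with $p=1$. Apply Theorem 1 with a constant rate function. ∎

For fixed $(t,x)$ we use the martingale decomposition, in the spirit of [9],
$$h^n_t(x)=w_{n,1}h^1_t(x)+M^n+\sum_{i=2}^nw_{n,i}\int K(t,x,y_t)\,d(\Phi_{i-1}-\mathbf m),\tag{14}$$
where
$$M^n=\sum_{i=2}^nw_{n,i}\zeta^i,\qquad \zeta^i=K(t,x,X^i_t)-\int K(t,x,y_t)\,d\Phi_{i-1}.$$
By (11), each $\zeta^i$ is $\Gamma$-sub-Gaussian given $\xi^1,\dots,\xi^{i-1}$.

Put $a_n=\rho_n(\lambda)$. Then $\alpha_n\le a_n\le1$ and $a_{n-1}\le e^2a_n$. The sequence $\sqrt{a_n}$ is $(\lambda/2)$-slow, and $\lambda/2<1$. By (6) and (7),
$$w_{n,i}^2\le a_n\alpha_ie^{-(2-\lambda)(s_n-s_i)},\qquad \sum_iw_{n,i}^2\le Ca_n.\tag{15}$$

From now on $h^n_t$ and $g^n_t$, written without an argument, are evaluated at $y_t$. They and $Z^n$ are processes on the product space $(\Omega\times\mathcal C,\mathbb P\otimes\mathbf m)$, whose expectation we denote by $\mathbf E$. There $B$ is a Brownian motion in the filtration $\mathcal F\otimes\mathcal C_t$, where $\mathcal F$ is the full σ-field of $\Omega$.

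### 4.2 Step 1: the size of the drift error

We claim that, with $C$ independent of $q\ge2$,
$$\|h^n_t\|_q\le C\sqrt{qa_n}.\tag{16}$$

Let $u_n(t)=\|h^n_t\|_q$. By (15), $M^n$ is $Ca_n$-sub-Gaussian. Hence the first two terms of (14) have $L^q$ norm at most $C\sqrt{qa_n}$. Applying (12) on $\mathcal C_t$ with $\pi=\Phi_{i-1}$ gives
$$\Big|\int K(t,x,y_t)\,d(\Phi_{i-1}-\mathbf m)\Big|^2\le2\Gamma H_t(\mathbf m|\Phi_{i-1})=\Gamma\int_0^t\!\!\int|g^{i-1}_s|^2\,d\mathbf m\,ds.$$
By (10) and the inequalities of Minkowski and Jensen, the right side has $L^{q/2}(\mathbb P)$ norm at most $\Gamma L^2\int_0^tu_{i-1}^2\,ds$.

These bounds are uniform in $x$, so we may integrate over $x=y_t$:
$$u_n(t)\le C\sqrt{qa_n}+C\sum_{i=2}^nw_{n,i}\|u_{i-1}\|_{L^2(0,t)}.$$
Lemma 5 proves (16).

### 4.3 Step 2: the entropy of an averaged law

Let $\mathcal G\subset\mathcal F$ be any σ-field. A bar over a process denotes conditional expectation given $\mathcal G\otimes\mathcal C_T$. Put $\bar\Phi_n=\mathbb E[\Phi_n|\mathcal G]$ and $\bar u_n(t)=\|\bar h^n_t\|_2$. We claim that
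$$\big(\mathbb EH_t(\bar\Phi_n|\mathbf m)\big)^{1/2}\le L\|\bar u_n\|_{L^2(0,t)}+Ca_n.\tag{17}$$

By (10) and (16), there is $C_0$ such that $\mathbf E\exp(|g^n_t|^2/(C_0a_n))\le2$. Let $a_*=1/(120TC_0)$. If $a_n>a_*$, then (17) follows from convexity of entropy and Lemma 8(3).

Suppose $a_n\le a_*$. Jensen's inequality in time gives $\mathbf E\exp(120\int_0^T|g^n_t|^2dt)\le2$. With $N=\int g^n\cdot dB$, write
$$(Z^n)^8=e^{8N-64\langle N\rangle}\,e^{60\langle N\rangle}.$$
Cauchy–Schwarz gives $\mathbf E(Z_t^n)^8\le2$. By the Burkholder–Davis–Gundy inequality,
$$\|Z^n_t-1\|_4^2\le C\int_0^t\|Z_s^n\|_8^2\,\|g_s^n\|_8^2\,ds\le Ca_n.$$
Now expand
$$Z^n_t-1=\int_0^t\big(A_s(y_s)h^n_s+r_s\big)\cdot dB_s,\qquad r=(g^n-Ah^n)+(Z^n-1)g^n.$$
By (10), (16) and the preceding bound, $\|r_s\|_2\le Ca_n$.

Conditional expectation given $\mathcal G\otimes\mathcal C_T$ commutes with integration against $B$. For simple integrands this follows from the product structure, and it extends by the Itô isometry. Therefore
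$$\|\bar Z^n_t-1\|_2\le L\|\bar u_n\|_{L^2(0,t)}+Ca_n.$$
Finally, $\bar Z^n_t$ is the density of $\bar\Phi_n$ on $\mathcal C_t$, and entropy is bounded by the $\chi^2$ divergence. This proves (17).

Taking $\mathcal G=\mathcal F$ and using (16), we obtain in our setting the incremental entropy bound of [9]:
$$\mathbb EH(\Phi_n|\mathbf m)\le Ca_n.\tag{18}$$

### 4.4 Step 3: conditioning the martingale on selected particles

Fix a finite, possibly empty, set $S\subset\{2,3,\dots\}$. Let $\mathcal G=\sigma(\xi^j:j\in S)$ and $\delta=\sum_{j\in S}a_j$. We claim that for all $n,t,x$,
$$\big\|\mathbb E[M^n|\mathcal G]\big\|_2\le C\sqrt{\delta a_n}.\tag{19}$$
The set $S$ may contain indices larger than $n$.

Take $N\ge n$ with $S\subset[2,N]$, and let $\mathsf P$ be the law of $(\xi^1,\dots,\xi^N)$. It is built from the transition kernels (11). Define $\mathsf Q$ by the same construction, except that each $\xi^j$ with $j\in S$ is drawn from $\mathbf m$. The chain rule and (18) give
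$$H(\mathsf P|\mathsf Q)=\sum_{j\in S}\mathbb EH(\Phi_{j-1}|\mathbf m)\le C\delta.\tag{20}$$

Let $\mathsf P_z$ and $\mathsf Q_z$ be the conditional laws given $(\xi^j)_{j\in S}=z$. Under $\mathsf Q$, the kernels for $j\in S$ do not depend on the past. By Fubini's theorem, $\mathsf Q_z$ is therefore obtained by inserting the prescribed paths $z$ and drawing every other $\xi^i$ from its usual kernel.

Consequently, under $\mathsf Q_z$, each $\zeta^i$ with $i\notin S$ is still $\Gamma$-sub-Gaussian given its predecessors. By (15),
$$M^\circ=\sum_{2\le i\le n,\ i\notin S}w_{n,i}\zeta^i$$
is $Ca_n$-sub-Gaussian under $\mathsf Q_z$. Thus (12) gives
$$\Big|\int M^\circ\,d\mathsf P_z\Big|^2\le Ca_n\,H(\mathsf P_z|\mathsf Q_z).$$
Integrate over the law of $z$ under $\mathsf P$. By the chain rule, the average of $H(\mathsf P_z|\mathsf Q_z)$ is at most $H(\mathsf P|\mathsf Q)$. So (20) yields $\|\mathbb E[M^\circ|\mathcal G]\|_2^2\le C\delta a_n$.

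For the remaining terms, orthogonality of martingale increments under $\mathsf P$ and (15) give
$$\|M^n-M^\circ\|_2^2\le C\sum_{i\in S,\ i\le n}w_{n,i}^2\le Ca_n\sum_{i\in S}\alpha_i\le C\delta a_n.$$
This proves (19).

### 4.5 Step 4: the conditional bias

Keep $S$, $\mathcal G$ and $\delta$ as in Step 3. Take the conditional expectation of (14) given $\mathcal G$. The $i$th integral becomes $\int K(t,x,y_t)\,d(\bar\Phi_{i-1}-\mathbf m)$. By (12) with $\pi=\mathbf m$, and by (17), its $L^2$ norm is at most
$$C\big(\|\bar u_{i-1}\|_{L^2(0,t)}+a_{i-1}\big).$$

Fix $\eta\in(0,1)$ and let $v_n=\rho_n(1-\eta)$. Then $a_n\le v_n$ and $w_{n,1}\le v_n$. By (7), $\sum_iw_{n,i}a_{i-1}\le(e/\eta)v_n$. Using (19) and integrating over $x=y_t$, we obtain
$$\bar u_n(t)\le C\sqrt{\delta a_n}+\frac C\eta v_n+C\sum_{i=2}^nw_{n,i}\|\bar u_{i-1}\|_{L^2(0,t)}.$$
Lemma 5, with $q=2$ and two sources, gives $\bar u_n\le C\sqrt{\delta a_n}+e^{C/\eta^2}v_n$. Inserting this in (17) gives
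$$\mathbb EH(\bar\Phi_n|\mathbf m)\le C\delta a_n+e^{C/\eta^2}\rho_n(1-\eta)^2.\tag{21}$$

### 4.6 Step 5: conclusion

For $j\in S$ let $\mathcal G_j=\sigma(\xi^i:i\in S,\ i<j)$. By (11), the law of $\xi^j$ given $\mathcal G_j$ is $\mathbb E[\Phi_{j-1}|\mathcal G_j]$. Data processing and the chain rule give
$$\mathcal H(S)\le\sum_{j\in S}\mathbb EH\big(\mathbb E[\Phi_{j-1}|\mathcal G_j]\,\big|\,\mathbf m\big).$$
Apply (21) to the $j$th term, with the set $S\cap[2,j)$. Use $a_{j-1}\le e^2a_j$ and $\rho_{j-1}(1-\eta)\le e\rho_j(1-\eta)$, and optimize $\eta$ separately for each $j$. This proves (4).

For harmonic steps with $c>1/2$, take $\lambda=\max(1,1/c)$, so that $\rho_j(\lambda)\le C/j$. Also
$$\rho_j(1-\eta)\le Cj^{-\min(1,\,c(1-\eta))}.$$
Choose $\eta=1-1/c$ if $c>1$, and $\eta=\frac12(\log j)^{-1/3}$ if $c\le1$. This gives (5), since $j^{-2c}\exp(C(\log j)^{2/3})$ is eventually decreasing. ∎

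## 5. Proof of Theorem 4

**Lemma 9.** Let $J$ be a positive linear operator on bounded functions. Suppose $f_m\ge0$ and $f_n\ge(1-\alpha_n)f_{n-1}+\alpha_nJf_{n-1}$ for $n>m$. Put $s=s_n-s_m$. Then for every integer $1\le l\le s/2$,
$$f_n\ge\Big(\frac s{2l}\Big)^l\prod_{j=m+1}^n(1-\alpha_j)\;J^lf_m.$$

*Proof.* On nonnegative functions, $1-\alpha+\alpha J\ge(1-\alpha)(1+\alpha J)$. The coefficient of $J^l$ in $\prod_j(1+\alpha_jJ)$ is $\frac1{l!}\sum\alpha_{j_1}\cdots\alpha_{j_l}$, where the sum is over ordered tuples of distinct indices. Since $\alpha_j\le1$, this is at least $(s-l)^l/l!\ge(s/(2l))^l$. ∎

### Part (a)

For the first two examples take $b=\sigma=0$.

If $\mu_0$ is uniform on the unit cube, then balls of radius $\varepsilon n^{-1/d}$ around any $n$ points cover at most half of its mass. This gives the first bound.

If $\mu_0=\frac12(\delta_0+\delta_{e_1})$, then $\mathcal W_2^2(\mu_0^n,\mu_0)=\frac12|\sum_iw_{n,i}\epsilon_i|$ with independent symmetric signs $\epsilon_i$. Khintchine's inequality and $\sum_iw_{n,i}^2\ge1/n$ give the second bound.

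For the third it suffices to work in one coordinate. Take $\mu_0=\delta_0$, $b=1$ and $\sigma(t,x,\nu)=\mathcal W_2(\nu,\delta_t)$. Then A holds and $\mu_t=\delta_t$. Let $f_n(t)=\mathbb E\mathcal W_2^2(\mu^n_t,\delta_t)$ and $Jf(t)=\int_0^tf$. The Itô isometry gives
$$f_1(t)=t^2,\qquad f_n=(1-\alpha_n)f_{n-1}+\alpha_nJf_{n-1}.$$
Here $J^lf_1(1)=2/(l+2)!$. Apply Lemma 9 with $m=1$ and $l=\lfloor\sqrt s/3\rfloor$, so that $s/(2l)\ge9l/2$. We obtain
$$f_n(1)\ge\varepsilon n^{-c}(9/2)^l(l+2)^{-2}.$$
Since $s=c\log n+O(1)$, this is the third bound.

### Part (b)

Take $d=2$, $b_0=0$, $\sigma=(0,1)^\top$, $F=z$ and $K=\operatorname{sign}(y_1)$. Let $X^i_0=(\epsilon_i,0)$ with independent symmetric signs. The second coordinate of $X^j_1$ is $W^j_1+\sum_{i<j}w_{j-1,i}\epsilon_i$.

Let $k=|S|$, and let $V$ be $k^{-1/2}$ times the sum of these coordinates over $j\in S$. Under the product of limit laws, $V$ is standard normal. Under the true law, Cauchy–Schwarz gives
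$$\mathbb EV^2=1+\frac1k\sum_{i<N}\Big(\sum_{j\in S,\,j>i}w_{j-1,i}\Big)^2\ge1+\frac kN.$$
A law with second moment $1+x$ has entropy at least $\frac12(x-\log(1+x))$ relative to $N(0,1)$. This function increases on $[0,\infty)$ and is at least $x^2/12$ on $[0,1]$. Data processing finishes the proof.

### Part (c)

Let $\psi(y)=1+e^{1/4}(\sin y-\cos y)$, so that $|\psi|\le3$. Model $\mathcal M_R$ is
$$b(x,\nu)=-R^2x+\int\psi(Ry)\,\nu(dy),\qquad\sigma=1,\qquad\mu_0=N\big(0,1/(2R^2)\big).$$
For $G\sim N(0,1/2)$,
$$\Psi(a):=\mathbb E\psi(G+a)=\sin a+1-\cos a\ge a+\frac{a^2}4\qquad(|a|\le1).\tag{22}$$
Since $\Psi(0)=0$, the solution $Y$ is the stationary Ornstein–Uhlenbeck process $dY=-R^2Y\,dt+dW$. In particular, $X^1=Y^1$ is also the non-interacting first particle used in [9].

Put
$$m_n(t)=\int\psi(Ry)\,\mu^n_t(dy),\qquad f_n=\mathbb Em_n,\qquad Jf(t)=R\int_0^te^{-R^2(t-u)}f(u)\,du.$$
For $n\ge2$ we have $RX^n_t=RY^n_t+Jm_{n-1}(t)$. The two summands are independent, and $|Jm_{n-1}|\le3/R\le1$. So (22) gives
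$$\mathbb E\psi(RX^n_t)\ge Jf_{n-1}(t)+\tfrac14\mathbb E\big[(Jm_{n-1}(t))^2\big].\tag{23}$$
Hence $f_n\ge(1-\alpha_n)f_{n-1}+\alpha_nJf_{n-1}$.

*The quadratic term creates a bias.* For either choice of first particle, $G_t=RX^1_t$ is a centred Gaussian process with variance $1/2$ and covariance at least $\frac12e^{-R^2|t-u|}$. Thus $f_1=0$. Gaussian integration by parts and $\Psi'(0)=1$ give
$$\mathbb E[G_t\,Jm_1(t)]\ge\frac{1-e^{-2R^2t}}{4R}.$$
By Cauchy–Schwarz, $\mathbb E[(Jm_1(t))^2]\ge1/(16R^2)$ for $t\ge1/2$. Then (23) yields
$$f_2\ge\frac{\alpha_2}{64R^2}\,1_{[1/2,1]}.$$

*The linear term amplifies it.* Let $j\in(n,2n]$, $s=s_n-s_2$ and $1\le l\le s/2$. By (23), and Lemma 9 with $m=2$,
$$\mathbb E\psi(RX^j_1)\ge\varepsilon n^{-c}R^{-2}\Big(\frac s{2l}\Big)^lI,\tag{24}$$
where $\varepsilon$ depends only on $c$, and
$$I=J^{l+1}1_{[1/2,1]}(1)=R^{l+1}\int_0^{1/2}\frac{u^l}{l!}e^{-R^2u}\,du.$$

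Choose $l=\lfloor s^{2/3}/9\rfloor$ and $R=3\sqrt l$. Then $R^{l+1}I$ is the probability that a Gamma$(l+1,1)$ variable is at most $9l/2$. By Markov's inequality this is at least $1/2$. Also $s/(2lR)\ge9/2$. So the right side of (24) is at least $\varepsilon' n^{-c}l^{-3/2}(9/2)^l$.

For the fixed model $R=3$, choose instead $l=\lfloor\sqrt s/3\rfloor$. Then $I\ge e^{-9/2}/(l+1)!$, and the right side of (24) is at least $\varepsilon' n^{-c}(9/2)^l/(l+1)$.

Finally, $\mathbb E\psi(RY_1)=0$. Superadditivity of entropy relative to a product measure, together with Pinsker's inequality, gives
$$\mathcal H(S)\ge\sum_{j\in S}\mathcal H(\{j\})\ge\frac1{18}\sum_{j\in S}\big(\mathbb E\psi(RX^j_1)\big)^2.$$
Since $s=c\log n+O(1)$, both assertions follow. ∎

## 6. Uniform-in-time estimates

We use the setting of [2, Theorem 2.2]. The noise in (1) is $\sigma(t,X^n_t)\,dW^n_t+dB^n_t$, with further independent Brownian motions $B^n$, and likewise in (2). Assume that the coefficients are continuous and locally Lipschitz in $x$, and that
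$$\langle x-x',b(t,x,\nu)-b(t,x',\nu)\rangle+\tfrac12\|\sigma(t,x)-\sigma(t,x')\|^2\le-\chi(|x-x'|)\,|x-x'|^2,$$
$$|b(t,x,\nu)-b(t,x,\nu')|\le L\,\mathcal W_1(\nu,\nu').$$
Here $\chi$ is continuous and nondecreasing, $r\chi(r)\to0$ as $r\to0$, and $0<\chi(\infty)<\infty$. Define $f$ by $f(0)=0$ and
$$f'(r)=\frac12\int_r^\infty u\exp\Big(-\frac12\int_r^u v\chi(v)\,dv\Big)du.$$
Then $2f''-r\chi f'=-r$. By [2, Lemma 5.1], $f$ is concave and $r/\chi(\infty)\le f(r)\le f'(0)r$. Assume the weak interaction condition $\vartheta:=Lf'(0)<1$.

For uniform weights, [2, Theorem 2.2] states the rate $n^{-1/(d+2)}$ for every $\vartheta<1$. In fact the rate must depend on $\vartheta$.

**Theorem 10.** Suppose that $\sup_{t\ge0}\mathbb E(|Y_t|+|X^1_t|)<\infty$ and that $\sup_{t\ge0}\mathbb E\mathcal W_1(\hat\mu^k_t,\mu_t)\le\phi(1/k)$ for a rate function $\phi$. Then for arbitrary steps and every $0<\lambda<1-\vartheta$,
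$$\sup_{t\ge0}\Big(\mathbb E\mathcal W_1(\mu^n_t,\mu_t)+\mathcal W_1(\mathrm{Law}(X^n_t),\mu_t)\Big)\le C\rho_n(\lambda,\phi).$$
For each $\vartheta\in(0,1)$ there is an example with $\alpha_n=1/n$ in which the left side is at least $\varepsilon n^{-(1-\vartheta)}$.

Suppose a moment of $\mu_t$ of order greater than $2$ is bounded in time. By [5, Theorem 1], the independent sampling rate is then $n^{-1/\max(d,2)}$, with a logarithm at $d=2$. Theorem 10 gives this rate for harmonic steps whenever $c(1-\vartheta)>1/\max(d,2)$.

*Proof.* Put $v_n=\rho_n(\lambda,\phi)$. We use the approximate reflection coupling of [3], as constructed for this system in [2, Section 5]. It realizes the system together with i.i.d. limit processes $Y^n$ such that $Y^n_0=X^n_0$. With $D^n=|X^n-Y^n|$, the additive noise is reflected when $D^n\ge r_n$ and synchronous when $D^n\le r_n/2$. The numbers $r_n>0$ may be chosen freely.

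Apply Itô's formula to $f(D^n)$. The change of measure argument contributes at most $\vartheta\mathcal W_1(\mu^{n-1}_t,\mu_t)$ to the drift. On $\{D^n\ge r_n\}$ the remaining drift is at most $-D^n$, by the equation for $f$. Elsewhere it is at most $f'(0)\sup_{r\le r_n}r|\chi(r)|$, by concavity. For $r_n$ small enough we obtain, in integrated form,
$$\frac d{dt}\mathbb Ef(D^n_t)\le-\mathbb ED^n_t+\vartheta\,\mathbb E\mathcal W_1(\mu^{n-1}_t,\mu_t)+v_n.$$
By Lemma 6,
$$\mathbb E\mathcal W_1(\mu^n_t,\mu_t)\le\sum_iw_{n,i}\mathbb ED^i_t+Cv_n.\tag{25}$$

Choose $\beta\in(0,1/f'(0))$ so small that $\vartheta'=\vartheta/(1-\beta f'(0))<1-\lambda$. Set
$$N_n=\sup_t\int_0^te^{-\beta(t-u)}\mathbb ED^n_u\,du,\qquad z_n=\sum_iw_{n,i}N_i.$$
Integrating the differential inequality against $e^{-\beta(t-u)}$ and using $f(r)\le f'(0)r$ gives
$$\mathbb Ef(D^n_t)+(1-\beta f'(0))\int_0^te^{-\beta(t-u)}\mathbb ED^n_u\,du\le\vartheta z_{n-1}+Cv_n.\tag{26}$$
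Hence $N_n\le\vartheta'z_{n-1}+Cv_n$, and so
$$z_n\le\big(1-(1-\vartheta')\alpha_n\big)z_{n-1}+C\alpha_nv_n.$$
We have $z_1<\infty$, the sequence $v$ is $\lambda$-slow, and $\lambda<1-\vartheta'$. Therefore (7) gives
$$z_n\le C\sum_{i\le n}\alpha_ie^{-(1-\vartheta')(s_n-s_i)}v_i\le Cv_n.$$
Now (26) gives $\sup_t\mathbb ED^n_t\le Cv_n$. Together with (25) and (7), this proves the upper bound.

For the example take $d=1$, $\sigma=0$, $b(x,\nu)=-x+\vartheta\int y\,\nu(dy)$, $\mu_0=\delta_1$ and $X^1\equiv1$. Then $\chi\equiv1$ and $f(r)=r$. By induction on $n$, as $t\to\infty$,
$$\mathbb E\int y\,\mu^n_t(dy)\longrightarrow\prod_{j=2}^n\Big(1-\frac{1-\vartheta}j\Big)\asymp n^{-(1-\vartheta)},$$
whereas $\mathbb EY_t\to0$. This proves the lower bound. For $\vartheta>2/3$ it contradicts the rate stated in [2, Theorem 2.2]. ∎
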